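\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Bas}{\mathcal B}
\newcommand{\Cov}{\mathcal C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{vol}}

\title{Length versus congestion in cycle covers and cycle bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parter and Yogev showed that every bridgeless $n$-vertex graph of diameter $D$ has a cycle cover of length $\widetilde O(D)$ and congestion $\widetilde O(1)$. We determine each of the two hidden factors. With polylogarithmic congestion, the optimal length is $\Theta(D\log n/\log\log n)$. With length $\widetilde O(D)$, the optimal congestion is $\Theta(\log n/\log\log n)$, and the lower bound holds for planar graphs. These are special cases of two trade-offs: length $O(kD)$ is possible with congestion $O(n^{1/k}\log n)$, and congestion $O(c)$ is possible with length $O(n^{1/c}D\log^3 n)$. The first is attained by a cycle basis, and for bases it is sharp for every $k$, up to constant factors in the length and the congestion. In particular, every connected graph has a cycle basis of length $O(D\log n)$ and congestion $O(\log n)$.
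\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge3$ vertices and diameter $D$. For a family $\Cov$ of cycles of $G$, the \emph{charge} $\ch_{\Cov}(e)$ of an edge $e$ is the number of members of $\Cov$ containing $e$. The \emph{congestion} of $\Cov$ is the largest charge, and its \emph{length} is the largest number of edges in one of its members. We call $\Cov$ a \emph{cycle cover} if every charge is positive, and a \emph{cycle basis} if it is a basis of the cycle space $\Z(G)\subseteq\F_2^E$. An edge that lies on some cycle lies on a member of every cycle basis, so the cycle bases of a bridgeless graph are cycle covers.

Each parameter can be made small on its own. The fundamental cycles of a breadth-first search tree form a basis of length at most $2D+1$. By Jaeger's $8$-flow theorem~\cite{Jaeger}, every bridgeless graph has a cycle cover of congestion at most three.

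Parter and Yogev~\cite{PY} introduced the problem of making both small at once, in order to protect distributed algorithms against faulty or wiretapped edges. They proved that every bridgeless graph has a cycle cover of length $O(D\log n)$ and congestion $O(\log^3n)$. Low-congestion covers have since been used for distributed rounding of flows and assignments~\cite{HHS,deVos}. Their theorem is tight up to polylogarithmic factors. It leaves open what the correct factors are, and in particular whether constant congestion is compatible with length $\widetilde O(D)$. We know of no later improvement of its bounds.

For bases with no restriction on length, Freedman and Hastings~\cite{FH} obtained congestion $O(\log^2n)$, and Knauer~\cite{Knauer} recently reached the optimal order $O(\log n)$. Our first theorem adds a length bound to Knauer's result.

\begin{theorem}\label{thm:basis}
There is an absolute constant $C$ such that, for every $k\ge1$, the graph $G$ has a cycle basis of length at most $150kD$ and congestion at most $Cn^{1/k}\log n$.
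\end{theorem}

For $k=\log n$ this keeps the length in the theorem of Parter and Yogev and lowers the congestion to $O(\log n)$. For $k=\log n/\log\log n$ it improves both of their parameters. A basis cannot have congestion $o(\log n)$ in general, but a cover can.

\begin{theorem}\label{thm:cover}
There is an absolute constant $C'$ such that, for every integer $c\ge1$, every bridgeless $G$ has a cycle cover of congestion at most $32c$ and length at most $C'n^{1/c}D\log^3n$.
\end{theorem}

In both theorems the exponent of $n$ has the right order.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta>0$ such that the following hold for all integers $n\ge3$ and $k,c\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a bridgeless graph with at most $n$ vertices in which every cycle cover of length at most $kD$ has congestion at least $\delta n^{1/(4k)}$, and every cycle basis of length at most $kD$ has congestion at least $\delta n^{1/(8k)}\log n$.
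\item There is a bridgeless planar graph with at most $n$ vertices in which every cycle cover of congestion at most $c$ has length at least $\delta n^{1/(8c)}D$.
\end{enumerate}
\end{theorem}

For bases, Theorem~\ref{thm:basis} and part~(i) give the whole trade-off up to constant factors in the two parameters. For example, $\Theta(D\log n)$ is the best length of a basis of congestion $O(\log n)$. Part~(ii) rules out covers of constant congestion and length $n^{o(1)}D$.

To state the outcome for covers, call a pair $(s,c)$ \emph{feasible} for $n$ if every connected bridgeless graph with at most $n$ vertices has a cycle cover of congestion at most $c$ and length at most $s$ times its diameter.

\begin{corollary}\label{cor:optimal}
Fix $\varepsilon>0$ and let $n$ be sufficiently large.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\log^{1+\varepsilon}n\le c\le n$, the least $s$ for which $(s,c)$ is feasible is $\Theta(\log n/\log c)$.
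\item If $\log^{3+\varepsilon}n\le s\le n$, the least $c$ for which $(s,c)$ is feasible is $\Theta(\log n/\log s)$.
\end{enumerate}
The implied constants depend only on $\varepsilon$.
\end{corollary}

Thus, when one of $s$ and $c$ is a sufficiently large fixed power of $\log n$, the optimal value of the other is $\Theta(\log n/\log\log n)$. We do not decide whether a single cover can attain both optima; see Question~\ref{q:corner}.

\subsection*{The new ingredient}
The proof of Theorem~\ref{thm:basis} follows the scheme of Knauer~\cite{Knauer}. One first finds, for each weighting of the edges, a basis of small total weight. Linear programming duality then gives a random basis with small expected charges, and the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} turns it into a single basis. The scheme tolerates a length bound, because the short cycles still form a matroid. It also explains why we pass from covers to bases: rounding inside the matroid never leaves an edge uncovered.

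The weighted statement used in~\cite{Knauer} is a theorem of Rizzi~\cite{Rizzi}, which does not control lengths. Our main task is to replace it. At each of $O(\log n)$ scales we cluster the vertices in a metric that combines weight and length, and we close edges into cycles through the cluster centres. The expected weight of a path to a centre is bounded by the change, from one scale to the next, of a potential with values in $[0,\ln n]$. The scales therefore cost one logarithm altogether.

Three further ideas in this argument are borrowed. Grouping vertices into blocks along a traversal of a breadth-first search tree is due to Parter and Yogev~\cite{PY}. The clustering is a variant of the exponential shifts of Miller, Peng and Xu~\cite{MPX}, as used for spanners in~\cite{MPVX}. Summing logarithmic growth rates over scales is familiar from Fakcharoenphol, Rao and Talwar~\cite{FRT}.

\subsection*{Congestion below the logarithm}
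Theorem~\ref{thm:cover} is proved directly. We start from Jaeger's cover, cut its long cycles into segments, and close the segments by much shorter paths inside an expander. Closing paths through expanders is a known device, used for instance by Buci\'c and Montgomery~\cite{BM}. One such round has congestion four, and we show that it divides by a large factor the number of fundamental cycles needed to cover the remaining edges.

\section{Cycle spaces and three ingredients}\label{sec:ingredients}

Logarithms are to base $2$, except for the natural logarithm $\ln$. Paths and cycles are identified with their edge sets, and $\oplus$ is symmetric difference. An edge set is \emph{Eulerian} if all its degrees are even. Every Eulerian set is a disjoint union of cycles. Auxiliary multigraphs may have loops and parallel edges.

We use swap rounding~\cite{CVZ} in the form given in~\cite[Lemma~2.2]{Knauer}.

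\begin{lemma}[Rounding]\label{lem:rounding}
Let $A_1,\ldots,A_q$, with $q\ge2$, be subsets of the ground set of a finite matroid. Suppose that some random base $B$ satisfies $\E|B\cap A_i|\le L$ for all $i$. Then some base $B'$ satisfies $|B'\cap A_i|\le6(L+\ln q)$ for all $i$.
\end{lemma}

\begin{theorem}[Jaeger~\cite{Jaeger}]\label{thm:jaeger}
In every multigraph, the set of edges that are not bridges is a union of three Eulerian sets.
\end{theorem}

The third ingredient is the clustering. We include a proof, since we need the distribution of the centres.

\begin{lemma}[Random centres]\label{lem:centres}
Let $d$ be a metric on a set $V$ of size $n$, and put $\Phi(v):=\ln\sum_{y\in V}e^{-d(v,y)}$. There is a random map $z:V\to V$ such that, for all $v,x,y\in V$ and $\rho\ge0$,
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $d(v,z(v))\le2\ln(4n)$ always;
\item $\Pr[z(v)=y]\le2e^{-d(v,y)-\Phi(v)}$;
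\item the set $\{z(u):d(u,x)\le\rho\}$ has expected size at most $2e^{2\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent exponential variables $(\xi_y)_{y\in V}$ of rate one, and let $z(v)$ be the point $y$ minimizing $\xi_ye^{d(v,y)}$. Among independent exponential variables, each is the smallest with probability proportional to its rate. This gives (b) without the factor $2$.

Put $p_y:=e^{-d(x,y)}$. If $z(u)=y$ for some $u$ with $d(u,x)\le\rho$, then $e^{-2\rho}\xi_y/p_y\le\xi_{y'}/p_{y'}$ for all $y'\ne y$. This event has probability
\[
\frac{e^{2\rho}p_y}{e^{2\rho}p_y+\sum_{y'\ne y}p_{y'}}\le e^{2\rho}\frac{p_y}{\sum_{y'}p_{y'}}.
\]
Summing over $y$ gives (c) without the factor $2$.

Now condition on the event that all $\xi_y$ lie in $[1/(4n),4n]$. It has probability at least $1/2$, so (b) and (c) hold as stated. On this event, $\xi_{z(v)}e^{d(v,z(v))}\le\xi_v$ implies (a).
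\end{proof}

\section{Short bases of small weight}\label{sec:weighted}

For a weighting $w$ of the edges and $A\subseteq E$, write $w(A):=\sum_{e\in A}w(e)$.

\begin{proposition}\label{prop:weighted}
There is an absolute constant $a$ with the following property. For every $k\ge1$ and every nonnegative weighting $w$ with $w(E)=1$, the graph $G$ has a cycle basis $\Bas$ of length at most $150kD$ such that
\[
\sum_{C\in\Bas}w(C)\le an^{1/k}\log n.
\]
\end{proposition}

The proof occupies the rest of this section. Put $m:=|E|$ and
\[
\lambda:=\max\Bigl\{1,\frac{\ln n}{11k}\Bigr\}.
\]
Then $1\le\lambda\le\ln n$ and $e^{11\lambda}\le e^{11}n^{1/k}$. Replacing $w(e)$ by $(w(e)+1/m)/6$ costs a factor of at most $6$ in the conclusion. We may therefore assume that $w(E)=1/3$ and $w(e)\ge1/(6m)$ for all $e$. With $h:=\lfloor\log(6m)\rfloor=O(\log n)$, the sets
\[
E_i:=\{e\in E:2^{-i-1}<w(e)\le2^{-i}\},\qquad0\le i\le h,
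\]
partition $E$.

\subsection*{Blocks and metrics}
Let $T$ be a breadth-first search tree, and let $T[u,v]$ be its path from $u$ to $v$. This path has at most $2D$ edges. For $e=uv\in E$ put $C_e:=\{e\}\oplus T[u,v]$, which is empty if $e\in T$. The sets $C_e$ span $\Z(G)$.

Walk around $T$, using each edge twice, and let $\pi(v)$ be the total weight traversed before the first visit to $v$. Then $\pi(v)\in[0,1)$ and
\[
w(T[u,v])\le|\pi(u)-\pi(v)|.
\]
An \emph{$i$-block} is a nonempty set $X=\pi^{-1}(I_X)$, where $I_X=[j2^{-i},(j+1)2^{-i})$ for an integer $j$. Fix a representative vertex in every $i$-block. The only $0$-block is $V$.

For $-1\le i\le h$, let $d_i$ be the shortest-path metric of $G$ in which the edge $e$ has cost $2^iw(e)+\lambda/D$. Thus $d_{i-1}\le d_i$. For each pair $x,y$ fix a $d_i$-shortest path $P_i(x,y)$. Since $\lambda\ge1$,
\begin{equation}\label{eq:near}
\begin{aligned}
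d_i(u,v)&\le3\lambda&&\text{if }|\pi(u)-\pi(v)|\le2^{-i},\\
d_i(u,v)&\le2\lambda&&\text{if }uv\in E\text{ and }w(uv)\le2^{-i}.
\end{aligned}
\end{equation}
Define
\[
\Phi_i(v):=\ln\sum_{y\in V}e^{-d_i(v,y)},\qquad f_i(v):=\Phi_{i-1}(v)-\Phi_i(v)\ge0.
\]
The function $\Phi_i$ takes values in $[0,\ln n]$ and is $1$-Lipschitz for $d_i$. Consequently
\begin{equation}\label{eq:telescope}
\sum_{i=0}^hf_i(v)\le\ln n\qquad\text{and}\qquad|f_i(u)-f_i(v)|\le2d_i(u,v).
\end{equation}
Let $z_0,\ldots,z_h$ be independent random maps, where $z_i$ is given by Lemma~\ref{lem:centres} for the metric $d_i$.

\subsection*{The construction}
Orient the edges arbitrarily and put $R_{h+1}:=\varnothing$. We run rounds $i=h,h-1,\ldots,0$. Round $i$ handles the set $A_i:=E_i\cup R_{i+1}$ and passes a subset $R_i\subseteq A_i$ on to the next round. Hence all edges of $A_i$ have weight at most $2^{-i}$.

Let $e\in A_i$ have tail $u$ and head $v$. Call $y:=z_i(u)$ its \emph{centre}, and let $x$ and $x'$ be the representatives of the $i$-blocks of $u$ and $v$. By \eqref{eq:near},
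\begin{equation}\label{eq:reps}
d_i(u,x)\le5\lambda\qquad\text{and}\qquad d_i(u,x')\le5\lambda.
\end{equation}
Record the set
\[
\tau_i(e):=\{e\}\oplus T[v,x']\oplus P_i(x',y)\oplus P_i(x,y)\oplus T[x,u].
\]
It is Eulerian, being the sum of the edges of a closed walk.

For each $y\in V$, let $\Gamma_{i,y}$ be the multigraph whose vertices are the $i$-blocks and whose edges are the members of $A_i$ with centre $y$, each joining the blocks of its ends. Choose a maximal forest in every $\Gamma_{i,y}$, and let $R_i$ be the union of these forests. In round $0$ all edges are loops, so $R_0=\varnothing$.

\begin{lemma}\label{lem:span}
The recorded sets span $\Z(G)$, and each has at most $150kD$ edges.
\end{lemma}

\begin{proof}
Let $e\in A_i\setminus R_i$ have centre $y$. Together with some edges of $R_i$, it forms a cycle $Q$ of $\Gamma_{i,y}$, possibly a loop. Every block has even degree in $Q$, so the paths $P_i(\cdot,y)$ cancel in $\bigoplus_{e'\in Q}\tau_i(e')$. This sum therefore agrees with $\bigoplus_{e'\in Q}C_{e'}$ outside $T$. Both are Eulerian, so they are equal. Thus $C_e$ is a sum of recorded sets and of sets $C_{e'}$ with $e'\in R_i$.

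We have $R_0=\varnothing$, and $R_i\subseteq A_{i-1}$ for $i\ge1$. Induction on $i$ now shows that $C_e$ lies in the span of the recorded sets for every $e\in A_i$. Every edge belongs to some $A_i$, which proves the first claim.

By \eqref{eq:reps} and Lemma~\ref{lem:centres}(a), the paths $P_i(x,y)$ and $P_i(x',y)$ in $\tau_i(e)$ each have cost at most $5\lambda+2\ln(4n)$. Every edge costs at least $\lambda/D$, and $\ln(4n)\le3\ln n\le33k\lambda$. Hence
\[
|\tau_i(e)|\le1+4D+2(5+66k)D\le150kD.\qedhere
\]
\end{proof}

The set $A_i$ depends only on $z_{i+1},\ldots,z_h$. The next estimate is the reason for introducing $\Phi_i$.

\begin{lemma}\label{lem:one}
Condition on $z_{i+1},\ldots,z_h$. If $e\in A_i$ has tail $u$, then
\[
\E\,w(\tau_i(e))\le2^{-i}\bigl(8f_i(u)+43\lambda\bigr).
\]
\end{lemma}

\begin{proof}
For $y\in V$ put $g(y):=d_i(u,y)-d_{i-1}(u,y)\ge0$. Passing from scale $i$ to scale $i-1$ lowers the cost of a path $P$ by exactly $2^{i-1}w(P)$. Using \eqref{eq:reps}, we obtain
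\[
2^{i-1}w(P_i(x,y))\le d_i(x,y)-d_{i-1}(x,y)\le g(y)+10\lambda,
\]
and the same holds for $x'$. The numbers $p_y:=e^{-d_i(u,y)-\Phi_i(u)}$ sum to one. By Lemma~\ref{lem:centres}(b) and Jensen's inequality,
\[
\E\,g(z_i(u))\le2\sum_yp_yg(y)\le2\ln\sum_yp_ye^{g(y)}=2f_i(u).
\]
So each of the two paths to the centre has expected weight at most $2^{-i}(4f_i(u)+20\lambda)$. The edge $e$ and the two tree paths each have weight at most $2^{-i}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
We bound the expected total weight of the recorded sets. For $e\in E_i$ we have $2^{-i}\le2w(e)$. Lemma~\ref{lem:one} and \eqref{eq:telescope} then give $\E\,w(\tau_i(e))\le102\,w(e)\ln n$. These terms sum to $O(\log n)$.

It remains to treat the sets $\tau_i(e)$ with $e\in R_{i+1}$ and $0\le i<h$. Root every tree in the forests that make up $R_{i+1}$, and assign each forest edge to its end farther from the root. An $(i+1)$-block $X$ receives at most one edge for each centre. By \eqref{eq:reps}, the tail of such an edge is within $d_{i+1}$-distance $5\lambda$ of the representative of $X$. Lemma~\ref{lem:centres}(c) shows that $X$ receives at most $2e^{10\lambda}$ edges in expectation.

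For $\theta\in[0,1)$, let $v_\theta$ be a vertex minimizing $|\pi(v_\theta)-\theta|$, with ties broken by a fixed order. This choice does not depend on $i$. If $\theta\in I_X$, then $|\pi(v_\theta)-\theta|\le2^{-i-1}$, so $|\pi(v_\theta)-\pi(v)|\le2^{-i}$ for all $v\in X$. An edge $e$ assigned to $X$ has an end in $X$, so by \eqref{eq:near} its tail $u$ satisfies $d_i(u,v_\theta)\le5\lambda$. Hence $f_i(u)\le f_i(v_\theta)+10\lambda$. Averaging over $\theta\in I_X$, we see that the bound of Lemma~\ref{lem:one} for $e$ is at most
\[
2\int_{I_X}\bigl(8f_i(v_\theta)+123\lambda\bigr)\,d\theta.
\]
This quantity is not random. Summing over $X$ and $i$, and using \eqref{eq:telescope}, the remaining sets have expected total weight at most
\[
4e^{10\lambda}\int_0^1\sum_{i=0}^{h-1}\bigl(8f_i(v_\theta)+123\lambda\bigr)\,d\theta
\le4e^{10\lambda}(8\ln n+123\lambda h).
\]
This is $O(e^{11\lambda}\log n)=O(n^{1/k}\log n)$.

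Fix an outcome whose total weight is at most the expectation, and split each recorded set into edge-disjoint cycles. By Lemma~\ref{lem:span}, these cycles contain the required basis.
\end{proof}

\section{From small weight to small congestion}\label{sec:rounding}

This step is the argument of~\cite[Section~3]{Knauer}, applied to short cycles only.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
We may assume that $G$ has a cycle. Let $M$ be the binary matroid whose elements are the cycles of $G$ with at most $150kD$ edges. These span $\Z(G)$, so the bases of $M$ are exactly the cycle bases of length at most $150kD$. Put $L:=an^{1/k}\log n$.

Consider the zero-sum game in which one player picks an edge $e$, the other picks a base $\Bas$ of $M$, and the second pays $\ch_{\Bas}(e)$ to the first. Against a probability distribution $w$ on $E$, the base $\Bas$ pays
\[
\sum_{e\in E}w(e)\ch_{\Bas}(e)=\sum_{C\in\Bas}w(C).
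\]
By Proposition~\ref{prop:weighted}, some base pays at most $L$. The minimax theorem gives a random base with $\E\ch_{\Bas}(e)\le L$ for every edge $e$. Apply Lemma~\ref{lem:rounding} with one set for each edge, consisting of the elements of $M$ that contain it. The resulting base has congestion at most $6(L+\ln|E|)=O(n^{1/k}\log n)$.
\end{proof}

\section{Covers of sublogarithmic congestion}\label{sec:covers}

For a vertex set $S$ of a multigraph $X$, let $\vol_X(S)$ be the sum of its degrees, and let $\partial_XS$ be the set of edges leaving it. We call $X$ a \emph{$\varphi$-expander} if $|\partial_XS|\ge\varphi\vol_X(S)$ whenever $\vol_X(S)\le|E(X)|$. The following two decompositions are standard; see~\cite{Awerbuch} and~\cite{KVV}.

\begin{lemma}\label{lem:decompose}
Let $H$ be a multigraph with at most $m$ edges, where $m\ge1$, and let $0<\eta,\varphi\le1$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
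\item One can delete at most $\eta m$ edges so that every component has diameter at most $2\log(2m)/\eta$.
\item One can delete at most $2\varphi m\log(2m)$ edges so that every component is a $\varphi$-expander.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), grow a ball until the number of edges leaving it is at most $\eta$ times the number inside. Delete the leaving edges, set the ball aside, and repeat. While a ball grows, the number of edges inside is multiplied by more than $1+\eta$ at each step. Its final radius is thus at most $1+\log_{1+\eta}m\le\log(2m)/\eta$.

For (b), as long as a set $S$ in a current component $X$ violates the definition, delete $\partial_XS$ and let every edge end in $S$ pay $\varphi$. The volume of the component containing a paying end is at least halved. So each of the at most $2m$ ends pays at most $\log(2m)$ times.
\end{proof}

\begin{lemma}[One round]\label{lem:round}
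Let $H$ be a multigraph with $m\ge1$ edges, and let $t\ge1$. There are a set $F$ of at most $m/t$ edges and a family of cycles of $H$, of congestion at most $4$ and length $O(t^4\log^3(2m))$, such that the family covers every edge lying on a cycle of $H-F$.
\end{lemma}

\begin{proof}
Put
\[
\varphi:=\frac1{4t\log(2m)},\qquad\eta:=\frac{\varphi}{16t},\qquad\rho:=\frac{2\log(2m)}{\eta},\qquad\ell:=\Bigl\lceil\frac{6\rho}{\eta}\Bigr\rceil.
\]
By Lemma~\ref{lem:decompose}(b), there is a set $F_0$ of at most $m/(2t)$ edges such that all components of $H-F_0$ are $\varphi$-expanders. Let $X$ be such a component, with $m_X\ge1$ edges. We shall cover, by cycles of $X$, all but $m_X/(2t)$ of the edges that are not bridges of $X$. The lemma then follows by adding the exceptional edges of all components to $F_0$.

By Theorem~\ref{thm:jaeger}, the non-bridges of $X$ are covered by a family of cycles of congestion at most three. Keep the cycles with at most $2\ell$ edges. Cut each of the others into paths, called \emph{segments}, with between $\ell$ and $2\ell$ edges. There are at most $3m_X/\ell$ segments.

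We process the segments one at a time and maintain an edge set $Q$, initially empty. A vertex is \emph{central} if its ball $S$ of radius $\rho$ in $X-Q$ satisfies $\vol_X(S)>m_X$. Any two such balls meet, so two central vertices have distance at most $2\rho$ in $X-Q$. If the current segment has fewer than two central vertices, skip it. Otherwise let $P$ be its subpath from the first central vertex to the last, and let $P'$ be a shortest path in $X-Q$ with the same ends. Split $P\oplus P'$ into edge-disjoint cycles, add them to the family, and add $P'$ to $Q$.

The paths $P'$ are pairwise edge-disjoint, so the congestion is at most $4$. The length is at most $2\ell+2\rho=O(t^4\log^3(2m))$. At the end,
\[
|Q|\le2\rho\cdot3m_X/\ell\le\eta m_X.
\]
Since $Q$ only grows, a vertex that is not central never becomes central. Hence every uncovered non-bridge of $X$ belongs to $Q$ or has an end that is not central for the final $Q$.

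By Lemma~\ref{lem:decompose}(a), there is a set $Q'$ of at most $\eta m_X$ edges such that every component of $X-Q-Q'$ has diameter at most $\rho$. If the vertex set $S$ of such a component has $\vol_X(S)>m_X$, all its vertices are central. Otherwise $\vol_X(S)\le|\partial_XS|/\varphi$, and $\partial_XS\subseteq Q\cup Q'$. The vertices that are not central therefore have total volume at most
\[
2|Q\cup Q'|/\varphi\le4\eta m_X/\varphi=m_X/(4t).
\]
As $|Q|\le m_X/(4t)$ too, at most $m_X/(2t)$ non-bridges remain uncovered.
\end{proof}

A round may leave many edges uncovered, because $H-F$ may have many bridges. We therefore measure progress by the number of fundamental cycles still needed.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $T$ and $C_e$ be as in Section~\ref{sec:weighted}, and put $b:=n^{1/(4c)}$. We maintain a set $R\subseteq E\setminus T$ such that every edge not yet covered lies on $C_e$ for some $e\in R$. Since $G$ is bridgeless, we can start with $R=E\setminus T$.

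Suppose that $R\ne\varnothing$, and let $T'$ be the smallest subtree of $T$ containing all ends of edges of $R$. In $T'\cup R$, suppress the vertices of degree two that are not such ends. This turns $T'$ into a tree with fewer than $4|R|$ edges, so the resulting multigraph $H$ has at most $5|R|$ edges. Each of them stands for a path of $G$ with at most $2D$ edges. We identify $\Z(H)$ with $\Z(T'\cup R)$, which is spanned by the $C_e$ with $e\in R$.

Apply Lemma~\ref{lem:round} to $H$ with $t=5b$, and add the resulting cycles to the cover. In $G$ they have length $O(b^4D\log^3n)=O(n^{1/c}D\log^3n)$. The set $F$ has at most $|R|/b$ edges. Choose $R'\subseteq R$ with $|R'|\le|F|$ such that the vectors $C_e\cap F$ with $e\in R'$ span the same subspace of $\F_2^F$ as those with $e\in R$.

For every $e\in R$ we can then write $C_e=Y\oplus Z$, where $Y$ is a sum of cycles $C_{e'}$ with $e'\in R'$ and $Z\in\Z(H-F)$. All edges of $Z$ have just been covered. So an uncovered edge of $C_e$ lies in $Y$, and hence on some $C_{e'}$ with $e'\in R'$. We may therefore replace $R$ by $R'$.

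Initially $|R|<n^2=b^{8c}$, so $R$ is empty after at most $8c$ rounds. Each round adds at most $4$ to the congestion.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both examples consist of a cycle or path to which long paths are attached, so that a short cycle can use only a few of the attached paths. The first adapts the classical greedy construction of graphs of large girth; compare~\cite{ES}. The second is in the spirit of the trade-offs between hops and weight on a line in~\cite{DES}.

\begin{lemma}\label{lem:rim}
Let $K,t\ge1$ be integers and $N:=4(12t)^K$. To a cycle on $N$ vertices, called the \emph{rim}, one can add a matching of at least $N/4$ \emph{chords} so that every cycle with at most $K$ chords has more than $tK$ rim edges.
\end{lemma}

\begin{proof}
Call a path \emph{cheap} if it has fewer than $K$ chords and at most $tK$ rim edges. As long as two unmatched vertices are not joined by a cheap path, add a chord between them. A cycle with between $1$ and $K$ chords then has more than $tK$ rim edges, as one sees by removing its most recent chord. The rim itself has $N>tK$ edges.

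A path with $j$ chords is determined by its first vertex and the signed lengths of its $j+1$ stretches along the rim. The number of cheap paths from a given vertex is thus at most
\[
\sum_{j=0}^{K-1}2^{j+1}\binom{tK+j+1}{j+1}\le2^{K+1}\binom{tK+K}{K}\le2\bigl(2e(t+1)\bigr)^K\le\frac N2.
\]
So at most $N/2$ vertices are unmatched when the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
Put $t:=\lfloor n^{1/(4k)}/24\rfloor$ and suppose first that $t\ge1$. Take the graph of Lemma~\ref{lem:rim} with $K=2k$, and replace every chord by a path of $N$ edges. The result is bridgeless, has at most $N^2\le(24t)^{4k}\le n$ vertices, and has diameter $D\le2N$. A cycle of length at most $kD$ uses at most $K$ chords, and hence more than $tK$ of the $N$ rim edges.

A cover by such cycles has at least $N/(4K)$ members, so its congestion is at least $t/4\ge n^{1/(4k)}/192$. A basis has at least $N/4$ members, so its congestion is at least $tK/4\ge kn^{1/(4k)}/96$. This suffices, because $kn^{1/(8k)}\ge(\ln n)/8$.

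If $t=0$, then $n^{1/(4k)}<24$, and we only need a bridgeless graph whose bases all have congestion $\Omega(\log n)$. For $n<48$ take a triangle. Otherwise apply Lemma~\ref{lem:rim} with $t=1$ and $K=\lfloor\log_{12}(n/4)\rfloor$, without subdividing. This graph has girth greater than $K$ and at most $3N/2$ edges, and its bases have at least $N/4$ members. Their congestion is therefore at least $K/6$. This last count is the girth bound of Banks and Schmeichel~\cite{BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(ii)}]
Put $b:=\lfloor n^{1/(8c)}\rfloor$. If $b=1$, take a triangle. Otherwise let $N:=b^{4c}$, and start with a path of $N$ edges, called the \emph{line}. For each level $j=1,\ldots,4c$, divide the line into intervals of $b^j$ edges. Join the ends of each interval by a new path of $N$ edges, called an \emph{arch}. The \emph{span} of the arch is the edge set of its interval.

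Any two spans are nested or disjoint, so the graph is planar. It is bridgeless, has at most $N^2\le n$ vertices, and has diameter $D\le2N$. The sizes of all spans sum to $4cN$.

Let $C$ be a cycle with at most $b/2$ arches. Let $j$ be the highest level of an arch of $C$, and let $r\ge1$ be the number of its arches of that level. The sizes of the spans of its other arches sum to at most $b^j/2$. For each line edge $e$, the cycle passes between the two sides of $e$ an even number of times, and it does so through $e$ or through an arch spanning $e$. Hence $C$ contains every line edge spanned by exactly one of its arches. There are at least $rb^j/2$ such edges, while the sizes of the spans of all arches of $C$ sum to at most $3rb^j/2$. So the number of line edges in $C$ is at least a third of this sum.

If all members of a cover had at most $b/2$ arches, the charges of the $N$ line edges would sum to at least $4cN/3$, and the congestion would exceed $c$. A cover of congestion at most $c$ therefore contains a cycle with more than $b/2$ arches. Its length exceeds $bN/2\ge n^{1/(8c)}D/8$.
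\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
In (i) we have $c/\log n\ge c^{\varepsilon/(1+\varepsilon)}$, so $Cn^{1/k}\log n\le c$ for some $k=O(\log n/\log c)$. Theorem~\ref{thm:basis} gives the upper bound. Conversely, if $(s,c)$ is feasible, then $s\ge1$, and Theorem~\ref{thm:lower}(i) gives $\lceil s\rceil\ge\log n/(4\log(c/\delta))$.

In (ii) we have $s/\log^3n\ge s^{\varepsilon/(3+\varepsilon)}$, so $C'n^{1/c'}\log^3n\le s$ for some integer $c'=O(\log n/\log s)$. Theorem~\ref{thm:cover} gives the upper bound. Conversely, Theorem~\ref{thm:lower}(ii) shows that every feasible pair satisfies $c\ge\log n/(8\log(s/\delta))$.
\end{proof}

The corollary does not cover the range in which both parameters are small powers of $\log n$. There, Theorem~\ref{thm:basis} gives a feasible pair with $s,c=O(\log n)$, while Theorem~\ref{thm:lower} forces both to be $\Omega(\log n/\log\log n)$. By Theorem~\ref{thm:lower}(i), cycle bases cannot close this gap.

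\begin{question}\label{q:corner}
Does every bridgeless graph have a cycle cover that has both length $O(D\log n/\log\log n)$ and congestion $O(\log n/\log\log n)$?
\end{question}

\subsection*{Statement of AI use}
The arguments and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Awerbuch}
B. Awerbuch, \emph{Complexity of network synchronization}, J. ACM \textbf{32} (1985), 804--823.

\bibitem{BS}
J. A. Banks and E. F. Schmeichel, \emph{The basis number of the $n$-cube}, J. Combin. Theory Ser. B \textbf{33} (1982), 95--100.

\bibitem{BM}
M. Buci\'c and R. Montgomery, \emph{Towards the Erd\H{o}s--Gallai cycle decomposition conjecture}, Adv. Math. \textbf{437} (2024), 109434.

\bibitem{CVZ}
C. Chekuri, J. Vondr\'ak, and R. Zenklusen, \emph{Dependent randomized rounding via exchange properties of combinatorial structures}, Proc. FOCS 2010, 575--584.

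\bibitem{deVos}
T. de Vos, L. Wennmann, M. Baumecker, Y. Maus, and F. Schager, \emph{Distributed Santa Claus via global rounding}, 2026, arXiv:2604.27983.

\bibitem{DES}
Y. Dinitz, M. Elkin, and S. Solomon, \emph{Low-light trees, and tight lower bounds for Euclidean spanners}, Discrete Comput. Geom. \textbf{43} (2010), 736--783.

\bibitem{ES}
P. Erd\H{o}s and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{FRT}
J. Fakcharoenphol, S. Rao, and K. Talwar, \emph{A tight bound on approximating arbitrary metrics by tree metrics}, J. Comput. System Sci. \textbf{69} (2004), 485--497.

\bibitem{FH}
M. Freedman and M. B. Hastings, \emph{Building manifolds from quantum codes}, Geom. Funct. Anal. \textbf{31} (2021), 855--894.

\bibitem{HHS}
B. Haeupler, D. E. Hershkowitz, and T. Saranurak, \emph{Maximum length-constrained flows and disjoint paths: distributed, deterministic and fast}, Proc. STOC 2023; arXiv:2111.01422.

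\bibitem{Jaeger}
F. Jaeger, \emph{Flows and generalized coloring theorems in graphs}, J. Combin. Theory Ser. B \textbf{26} (1979), 205--216.

\bibitem{KVV}
R. Kannan, S. Vempala, and A. Vetta, \emph{On clusterings: good, bad and spectral}, J. ACM \textbf{51} (2004), 497--515.

\bibitem{Knauer}
K. Knauer, \emph{Logarithmic basis number of graphs and regular matroids}, 2026, arXiv:2609.02080.

\bibitem{MPVX}
G. L. Miller, R. Peng, A. Vladu, and S. C. Xu, \emph{Improved parallel algorithms for spanners and hopsets}, Proc. SPAA 2015, 192--201.

\bibitem{MPX}
G. L. Miller, R. Peng, and S. C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. SPAA 2013, 196--203.

\bibitem{PY}
M. Parter and E. Yogev, \emph{Low congestion cycle covers and their applications}, Proc. SODA 2019, 1673--1692; arXiv:1812.04492.

\bibitem{Rizzi}
R. Rizzi, \emph{Minimum weakly fundamental cycle bases are hard to find}, Algorithmica \textbf{53} (2009), 402--424.

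\end{thebibliography}

\end{document}
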